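\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{cor*}{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathsf T}
\newcommand{\Hh}{\mathsf H}
\newcommand{\Sone}{\mathsf S^1}
\newcommand{\scal}{\operatorname{scal}}

\begin{document}

\title[Complexity one in non-negative curvature]{Complexity one torus actions in non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed orientable non-negatively curved $2m$-manifold with vanishing odd Betti numbers and an isometric action by a torus of rank $m-1$ has total Betti number at most $2^m$. This is the sharp bound predicted by the Bott conjecture. The main case is dimension six, where we use a Gauss--Bonnet formula for the singular four-dimensional orbit space. Each isolated corner of that space carries curvature exactly $1/4$, whatever its weights.
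\end{abstract}

\maketitle

Gromov \cite{Gr} bounded the total Betti number of a closed manifold of non-negative sectional curvature in terms of its dimension. Sharp bounds are known in few situations. The Bott conjecture says that such a manifold, if simply connected, is rationally elliptic. An elliptic $2m$-manifold with non-zero Euler characteristic has no odd rational cohomology and total Betti number at most $2^m$ (cf.\ \cite[\S32]{FHT}). This leads to the following open question.

\begin{problem*}
Let $M^{2m}$ be closed and non-negatively curved, with vanishing odd Betti numbers. Is $\sum_i b_i(M)\le 2^m$?
\end{problem*}

Positive answers have come from torus symmetry. In dimension four a circle action suffices, by the work of Kleiner \cite{Kl} and Searle--Yang \cite{SY}, which follows Hsiang--Kleiner \cite{HK}. In general a torus acting effectively on such an $M$ has fixed points, and so has rank at most $m$. The difference between $m$ and the rank is called the \emph{complexity}. Simply connected examples of complexity zero were classified by Wiemeler \cite{Wi}. Goertsches and Wiemeler \cite{GW} obtained the bound, and much finer information, when the fixed points are isolated and any four weights at a fixed point are independent.

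Here we settle the problem in complexity one, with no assumption on the weights. Throughout, manifolds are closed and connected, actions are effective and isometric, and cohomology is rational. Our main result is the following \emph{Betti Number Theorem}.

\begin{main}\label{A}
Let $M^{2m}$ be an orientable non-negatively curved manifold with vanishing odd Betti numbers. If a torus of rank $m-1$ acts on $M$, then $\sum_i b_i(M)\le 2^m$.
\end{main}

The difficulty lies in dimension six. There the three weights at a fixed point lie in a plane, and there need not be any four-dimensional fixed point sets to which the known results apply. Perelman's bound on the number of extremal points of an Alexandrov space (see \cite{Le}) allows up to $16$ isolated fixed points. For comparison, the estimate of Amann and Kennard \cite[Lemma 6.1]{AK} in positive curvature is $\chi\le14$. Neither of these requires a cohomological hypothesis. We prove

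\begin{main}\label{B}
An orientable non-negatively curved $6$-manifold with an action by $\T^2$ satisfies $\chi(M)\le 8+2b_3(M)$.
\end{main}

\begin{cor*}
A simply connected $6$-manifold with $b_3=0$ and $b_2\ge4$ has no metric of non-negative curvature with $\T^2$ symmetry. This applies to every connected sum of four or more copies of $\C\mathrm P^3$ and $\Sph^2\times\Sph^4$.
\end{cor*}

The following example shows that the number $8$ is optimal, and indicates where it comes from.

\smallskip
{\sc Model Example}. Let $\T^3$ act on $\Sph^2\times\Sph^2\times\Sph^2$ by rotations, with orbit space a cube. Let $\T^2$ be the kernel of $z_1^{a_1}z_2^{a_2}z_3^{a_3}$, where the $a_i\ge1$ have no common factor. The orbit space $X$ of $\T^2$ maps to the cube, with circle fibers that collapse over the boundary. Thus $X$ is a $4$-sphere with eight corners, and each corner accounts for one eighth of $\chi(X)=2$.
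\smallskip

The value $1/4$ turns out to be a local invariant of a corner, and all other contributions to $\chi(X)$ are non-negative. This yields the \emph{Corner Theorem}.

\begin{main}\label{C}
Let a torus act on an orientable non-negatively curved manifold with four-dimensional orbit space $X$. Assume that no circle in the torus has a fixed point component of codimension two. Then there are at most $4\chi(X)$ orbits with two-dimensional isotropy group.
\end{main}

The idea of counting fixed points through the curvature of the orbit space is due to Hsiang and Kleiner \cite{HK}, who used angle sums of triangles. In their place we use Milnor's observation \cite{C2} that in dimension four, non-negative sectional curvature makes the Gauss--Bonnet integrand non-negative. We integrate it by Chern's transgression \cite{C1}, on orbifolds as in \cite{Sa}, using a vector field that points away from the singular strata in the manner of M.-H.~Schwartz.

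We do not solve the Problem without symmetry, and we do not prove that the manifolds in Theorem \ref{A} are rationally elliptic.

\smallskip
The paper is organized as follows. Section 1 lists the slice representations that occur in Theorem \ref{C} and fixes a Morse function adapted to them. Section 2 proves the Gauss--Bonnet formula, and with it Theorem \ref{C}. Section 3 treats actions in which a circle fixes a submanifold of codimension two, using a theorem of Spindeler. Theorems \ref{B} and \ref{A} are proved in Section 4.

\section{Preliminaries and the slice list}

We use two standard facts about the action of a torus $\T$ (see \cite{AP}). First, $\chi(M)=\chi(M^{\T})$. Second, if the odd Betti numbers of $M$ vanish, then so do those of $M^{\T}$. We also need

\begin{thm}[Kleiner, Searle--Yang]\label{four}
A non-negatively curved $4$-manifold with a circle action has $\chi\le4$.
\end{thm}

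The simply connected case is in \cite{Kl,SY}, and it implies the case of finite fundamental group. If the fundamental group is infinite, a finite cover is diffeomorphic to a product with a torus \cite{CG}, and $\chi=0$.

\smallskip
Until the end of Section 2, let $M$, $\T$ and $X=M/\T$ be as in Theorem \ref{C}. For an orbit $x$, let $\Hh$ be its isotropy group and $V$ its slice representation. Then $\dim V=4+\dim\Hh$. Since $\T$ is connected and abelian, $\Hh$ acts faithfully on $V$ and preserves orientation. For positive integers $a_1,\dots,a_\ell$ put
\[
\Hh_a=\{z\in\T^\ell \mid z_1^{a_1}\cdots z_\ell^{a_\ell}=1\},
\]
acting diagonally on $\C^\ell$.

\begin{lem}[Slices]\label{slices}
Each orbit is of one of the following types:
\begin{itemize}
\item an \emph{orbifold point}: $\Hh$ is finite and $V=\R^4$;
\item an \emph{edge point}: $V=\R\oplus\C^2$, and $\Hh=\Hh_a\subset\T^2$ acts trivially on $\R$;
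\item a \emph{corner}: $V=\C^3$ and $\Hh=\Hh_a\subset\T^3$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $r=\dim\Hh\ge1$. A generic element of the Lie algebra defines an $\Hh$-invariant complex structure on the orthogonal complement of $V^{\Hh^0}$. This identifies the complement with some $\C^\ell$ on which $\Hh$ acts diagonally. By hypothesis $\Hh^0\subset\T^\ell$ contains no coordinate circle, so $\ell\ge r+1$. Since $2\ell\le4+r$, we get $(r,\ell)=(1,2)$ or $(2,3)$. In the first case $\Hh$ fixes the remaining line, because it preserves orientation.

So $\Hh$ is a closed subgroup of codimension one in $\T^\ell$, and hence is the kernel of a character. No exponent of this character vanishes, since there is no coordinate circle in $\Hh$. Conjugating coordinates makes all exponents positive.
\end{proof}

The edge points and corners form a finite graph $\Gamma\subset X$, possibly with circle components. Its complement is a connected orientable Riemannian orbifold, which is non-negatively curved by O'Neill's formula.

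A \emph{sheet} is a component $P$ of codimension two of the fixed point set of an element of $\T$. There are finitely many sheets, and each is totally geodesic and $\T$-invariant. The subgroup fixing $P$ pointwise embeds in $\mathsf{SO}(2)$. By hypothesis it is finite, hence cyclic of some order $k_P\ge2$. Thus $P/\T$ is two-dimensional, and it too is a non-negatively curved orbifold away from $\Gamma$. At an edge point or a corner, the sheets are tangent to those hyperplanes $\{z_i=0\}$ for which $a_i\ge2$, and there $k_P=a_i$.

\begin{rem}[Local models]\label{local}
Identify a small ball in $V$ with a slice by the exponential map, and choose a subtorus $\T'$ complementary to $\Hh^0$. Measure a vector tangent to the slice by its component orthogonal to the $\T'$-orbits. This defines a smooth $\Hh$-invariant metric $g$ on the ball, equal to the Euclidean one at the origin. Near $x$, the space $X$ is isometric to $(V,g)/\Hh$. The same applies to the action on a sheet.
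\end{rem}

By a theorem of Mayer \cite{Ma} (see also \cite{Ha}), every closed manifold with an action by a compact Lie group has a \emph{special} invariant Morse function $h$. This means that the critical orbits are non-degenerate, and that at each of them the negative space of the Hessian lies in $V^{\Hh}$. By the equivariant Morse lemma \cite{Wa} and the uniqueness of invariant tubular neighborhoods \cite[VI.2]{Br}, we may compose $h$ with an equivariant diffeomorphism so that, in the exponential slice at each critical orbit $x$,
\begin{equation}\label{normal}
h(y,w)=h(x)-|y|^2+|w|^2,\qquad y\in\R^{\lambda(x)}\subset V^{\Hh},\quad w\perp\R^{\lambda(x)}.
\end{equation}
We fix such an $h$. Up to equivariant homotopy, passing $x$ attaches $\T/\Hh\times\mathbb D^{\lambda(x)}$ to the sublevel set in $M$, and so attaches a $\lambda(x)$-cell in $X$. Therefore
\begin{equation}\label{morse}
\chi(X)=\sum_{x\ \mathrm{critical}}(-1)^{\lambda(x)}.
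\end{equation}
The field $\nabla h$ is horizontal and tangent to every sheet. In particular, the critical orbits of $h|_P$ are the critical orbits of $h$ in $P$, and they have the same indices $\lambda(x)$.

\section{Gauss--Bonnet: The curvature of a corner}

Let $Q$ be either $M$ or a sheet, and let $d\in\{4,2\}$ be the dimension of $Q/\T$. Write $e$ for the Euler form of the orbifold $(Q/\T)\setminus\Gamma$. Then
\begin{equation}\label{sign}
e\ge0.
\end{equation}
This is clear for $d=2$, and for $d=4$ it is Milnor's theorem \cite{C2}.

We recall Chern's transgression \cite{C1}. Complete a unit vector field $u$ to a positive orthonormal frame $u,e_1,\dots,e_{d-1}$. Put $\omega_i=\langle\nabla u,e_i\rangle$, and let $\Omega_{jk}$ be the curvature forms, normalized so that $\Omega_{jk}(e_j,e_k)=\sec(e_j,e_k)$. The form
\[
\Phi(u)=
\begin{cases}
\dfrac1{2\pi}\,\omega_1,& d=2,\\[2mm]
\dfrac1{4\pi^2}\Big(2\,\omega_1\wedge\omega_2\wedge\omega_3+\displaystyle\sum_{\mathrm{cyclic}}\omega_i\wedge\Omega_{jk}\Big),& d=4,
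\end{cases}
\]
is independent of the choice of the $e_i$ and satisfies $d\Phi(u)=-e$. Both $e$ and $\Phi(u)$ change sign with the orientation, so Stokes' theorem applies to them also when $Q/\T$ is not orientable.

For $d=4$ the curvature is unbounded near $\Gamma$. We first check that no flux of $\Phi$ is lost along the edges.

\begin{lem}[Edges]\label{edges}
Let $V=\R\oplus W$ be the slice representation in $Q$ at an edge point. Near a compact segment of the axis $\R$, let $g$ be an $\Hh$-invariant metric and $h$ an $\Hh$-invariant function without critical points. Let $\rho$ be the distance to the axis and $u=\nabla h/|\nabla h|$. Then on the quotient, as $\rho\to0$,
\[
|\Phi(u)|=O(\rho^{2-d}),\qquad |d\rho\wedge\Phi(u)|=o(\rho^{2-d}).
\]
The estimates are uniform when $(g,h)$ varies in a $C^\infty$-compact family.
\end{lem}

\begin{proof}
On $V$, the field $u$ is smooth, invariant and horizontal. Its covariant derivative in the quotient is the horizontal part of its covariant derivative in $V$, so the $\omega_i$ are bounded. The axis is the fixed point set of $\Hh$. It is therefore a geodesic, and $u$ is tangent to it. Hence
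\begin{equation}\label{small}
\omega_i(u)=O(\rho),\qquad d\rho(u)=O(\rho).
\end{equation}
This proves the lemma for $d=2$.

For $d=4$, take any sequence of points $q_j$ approaching the segment. Dilate $V$ by $\rho(q_j)^{-1}$ about the projection of $q_j$ to the axis, and rescale the metric by the same factor. The dilations commute with $\Hh$. A subsequence of the resulting metrics converges smoothly to a constant invariant inner product, for which necessarily $\R\perp W$. Off the axis the isotropy groups are finite. So there the quotient metrics converge smoothly, in orbifold charts, to the product $\R\times(W\setminus0)/\Hh$, and the direction of $u$ converges to that of the first factor. Scaling back gives
\[
|\Omega_{jk}|=O(\rho^{-2}),\qquad |\iota_u\Omega_{jk}|=o(\rho^{-2}).
\]
Together with \eqref{small}, this shows that $|\Phi(u)|=O(\rho^{-2})$ and $|\iota_u\Phi(u)|=o(\rho^{-2})$. The second estimate of the lemma now follows from
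\[
\iota_u(d\rho\wedge\Phi(u))=d\rho(u)\,\Phi(u)-d\rho\wedge\iota_u\Phi(u).
\]
The argument is unchanged if $(g,h)$ depends on $j$ within a compact family.
\end{proof}

For an orbit $x\subset Q$ with slice representation $V$ in $Q$, consider the cone $V/\Hh$, its link $\Sigma=\Sph(V)/\Hh$, and its outward radial unit field $n$. Define
\[
I_Q(x)=\int_\Sigma\Phi(n).
\]
The integral converges by Lemma \ref{edges}, since the $\rho$-ball in $\Sigma$ about a point of infinite isotropy has volume $O(\rho^{d-1})$.

\begin{prop}[Index formula]\label{index}
We have
\[
\int_{Q/\T}e=\sum_x(-1)^{\lambda(x)}I_Q(x),
\]
where the sum is over the critical orbits of $h$ in $Q$.
\end{prop}

\begin{proof}
Let $D_\varepsilon$ be the complement in $Q/\T$ of the small open balls $B_\varepsilon(x)$ about the critical orbits, and put $u=\nabla h/|\nabla h|$ on $D_\varepsilon$. Corners are critical, so $\Gamma\cap D_\varepsilon$ is a compact set of edge points. Let $\eta_\delta=\eta(\rho/\delta)$, where $\rho$ is the distance to $\Gamma\cap(Q/\T)$ and $\eta$ is a smooth cutoff, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\delta\ll\varepsilon$, Stokes' theorem on orbifolds gives
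\[
\int_{D_\varepsilon}\eta_\delta\,e=\sum_x\int_{\partial B_\varepsilon(x)}\eta_\delta\,\Phi(u)+\int_{D_\varepsilon}d\eta_\delta\wedge\Phi(u).
\]
By Lemma \ref{edges} the last integrand is $o(\delta^{1-d})$, and its support has volume $O(\delta^{d-1})$. Letting $\delta\to0$, and using \eqref{sign} on the left, we obtain
\[
\int_{D_\varepsilon}e=\sum_x\int_{\partial B_\varepsilon(x)}\Phi(u).
\]

Now rescale the local model \ref{local} at $x$ by $1/\varepsilon$. The metrics on $V$ converge smoothly to the Euclidean one. By \eqref{normal}, the field $u$ converges to $\sigma n$, where $\sigma(y,w)=(-y,w)$. Near the finitely many points of $\Sigma$ with infinite isotropy, the rescaled local models and their limit form a compact family. Lemma \ref{edges} therefore gives an integrable bound that is independent of $\varepsilon$. By dominated convergence,
\[
\int_{\partial B_\varepsilon(x)}\Phi(u)\longrightarrow\int_\Sigma\Phi(\sigma n).
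\]
The space $\R^{\lambda(x)}$ is a Euclidean factor of the cone. So $\sigma$ defines a parallel orthogonal automorphism of its tangent bundle, of determinant $(-1)^{\lambda(x)}$. Applying $\sigma$ to a frame leaves the forms $\omega_i$ and $\Omega_{jk}$ unchanged. Hence $\Phi(\sigma n)=(-1)^{\lambda(x)}\Phi(n)$, and letting $\varepsilon\to0$ completes the proof.
\end{proof}

The numbers $I_M(x)$ depend on the weights. At edge points and corners, this dependence disappears once the sheets are included. Put
\[
\mu(x)=I_M(x)+\sum_{P\supset x}\Big(1-\frac1{k_P}\Big)I_P(x).
\]

\begin{lem}[Densities]\label{density}
We have $\mu=3/4$ at corners and $\mu=1$ at edge points. At orbifold points $\mu\le1$, with equality if $V^{\Hh}\ne0$.
\end{lem}

\begin{proof}
At an orbifold point, $I_M=1/|\Hh|$ and $I_P=k_P/|\Hh|$. Thus
\[
|\Hh|\,\mu=1+\sum_P(k_P-1).
\]
The right side counts the identity and the elements of $\Hh$ whose fixed space has codimension two. So $\mu\le1$. If $V^{\Hh}\neq0$, then $\Hh\subset\mathsf{SO}(3)$, and every element is counted.

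Now let $x$ be an edge point ($\ell=2$) or a corner ($\ell=3$). Write $z_j=r_je^{i\theta_j}$. Where all $r_j>0$, the quotient $\C^\ell/\Hh_a$ has coordinates $r_1,\dots,r_\ell$ and $\theta=\sum a_j\theta_j\in\R/2\pi\Z$. Its metric is
\[
\sum_j dr_j^2+f^2d\theta^2,\qquad f=\Big(\sum_j\frac{a_j^2}{r_j^2}\Big)^{-1/2}.
\]
So, up to a null set, $\Sigma$ is the warped product $A\times_f\Sph^1$ over the region $A=\{r_j>0\text{ for all }j\}$ in the unit $2$-sphere. This region has $\ell$ sides of equal length $L$. It is a lune with $L=\pi$ if $\ell=2$, and an octant with $L=\pi/2$ if $\ell=3$.

On the link of a cone, the $\omega_i$ form the coframe dual to the $e_i$, and $\Omega_{jk}(e_j,e_k)=\sec_\Sigma(e_j,e_k)-1$. Also $\scal_\Sigma=2-2\Delta f/f$, where $\Delta$ is the Laplacian of $\Sph^2$. Consequently
\[
I_M(x)=\frac1{8\pi^2}\int_\Sigma(\scal_\Sigma-2)=-\frac1{2\pi}\int_A\Delta f.
\]
The function $f$ is smooth up to the interior of the side $r_j=0$, and its inward normal derivative there is $1/a_j$. Its gradient is bounded, so the vertices of $A$ contribute nothing in the divergence theorem. We get
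\[
I_M(x)=\frac L{2\pi}\sum_{j=1}^\ell\frac1{a_j}.
\]
The quotient of the hyperplane $\{z_j=0\}$ is a flat sector of angle $L$. The corresponding sheet therefore adds $(1-1/a_j)L/2\pi$, and this expression vanishes when $a_j=1$ and there is no sheet. Hence $\mu(x)=\ell L/2\pi$, which equals $1$ for $\ell=2$ and $3/4$ for $\ell=3$.
\end{proof}

\begin{thm}[Corner formula]\label{formula}
If $X$ has $N$ corners, then
\[
\chi(X)=\frac N4+\int_Xe+\sum_P\Big(1-\frac1{k_P}\Big)\int_{P/\T}e+\sum_x\big(1-\mu(x)\big),
\]
where the last sum is over the orbifold points with $V^{\Hh}=0$.
\end{thm}

\begin{proof}
By \eqref{morse} and Proposition \ref{index},
\[
\chi(X)-\int_Xe-\sum_P\Big(1-\frac1{k_P}\Big)\int_{P/\T}e
=\sum_{x\ \mathrm{critical}}(-1)^{\lambda(x)}\big(1-\mu(x)\big).
\]
The terms with $V^{\Hh}\ne0$ vanish by Lemma \ref{density}. Every orbit with $V^{\Hh}=0$ is critical, and it has $\lambda=0$ by \eqref{normal}. Among these, each corner contributes $1/4$.
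\end{proof}

By \eqref{sign} and Lemma \ref{density}, all terms on the right of the corner formula are non-negative. This proves Theorem \ref{C}.

\section{Disc bundles: A circle fixes codimension two}

For the actions excluded from Theorem \ref{C}, the quotient by a suitable circle has boundary, and a soul construction is available. We use the following case of \cite[Theorem 1.1]{Sp}.

\begin{thm}[Spindeler]\label{spindeler}
Let $\Sone$ act on a non-negatively curved manifold $M$ with a fixed point component $F$ of codimension two. Then there is a closed invariant submanifold $S$ without boundary such that $M\setminus F$ is equivariantly diffeomorphic to the normal bundle $\nu$ of $S$.
\end{thm}

\begin{lem}[Doubling]\label{doubling}
If in addition $\dim M$ is even, then $\chi(M)=t\,\chi(F)$ for some $t\in[1,2]$.
\end{lem}

\begin{proof}
The Mayer--Vietoris sequence gives $\chi(M)=\chi(F)+\chi(S)$. Let $c\ge1$ be the rank of $\nu$. If $c$ is odd, then $S$ has odd dimension and $\chi(S)=0$.

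Suppose that $c$ is even. The circle acts freely on a punctured neighborhood of $F$. It therefore acts freely outside a compact subset of $\nu$, and by linearity on the sphere bundle $\Sph(\nu)$. Put $Z=\Sph(\nu)/\Sone$. The end of $(M\setminus F)/\Sone$ has one cofinal system of neighborhoods of the form $F\times(0,\varepsilon)$, and another of the form $Z\times(R,\infty)$. Hence $\chi(F)=\chi(Z)$.

The map $Z\to S/\Sone$ is a fiber bundle over each orbit type stratum. Over fixed points its fiber is $\C\mathrm P^{c/2-1}$. Elsewhere the fiber is a free finite quotient of $\Sph^{c-1}$, which has Euler characteristic zero. Adding compactly supported Euler characteristics over the strata, we find
\[
\chi(F)=\frac c2\,\chi(S^{\Sone})=\frac c2\,\chi(S).
\]
So we may take $t=1+2/c$.
\end{proof}

\section{Fixed points and Betti numbers}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose first that a circle has a four-dimensional fixed point component $F$. The subgroup of $\T^2$ fixing $F$ embeds in $\mathsf{SO}(2)$, so the quotient circle acts on $F$. Then $\chi(M)\le8$ by Theorem \ref{four} and Lemma \ref{doubling}.

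Otherwise Theorem \ref{C} applies. The fixed points are exactly the corners, so $\chi(M)=N$, and we may assume $N>0$. Since $\Gamma$ is a graph, $H^4(X)=H^4_c(X\setminus\Gamma)=\Q$. Therefore
\begin{equation}\label{b2}
\chi(M)\le4\chi(X)\le8+4b_2(X).
\end{equation}

It remains to show that $2b_2(X)\le b_3(M)$. Consider the Leray spectral sequence $E_2^{p,q}=H^p(X;\mathcal H^q)$ of $M\to X$, where the stalk of $\mathcal H^q$ at an orbit is the $q$-th cohomology of that orbit. The orbit maps embed $\mathcal H^q$ in the constant sheaf $H^q(\T^2)$, and this embedding is an isomorphism off $\Gamma$.

For $q=1$ the cokernel is supported on a graph. So $E_2^{2,1}$ surjects onto $H^2(X)\otimes\Q^2$. For $q=2$ the stalks along the non-empty set $\Gamma$ vanish, and so $E_2^{0,2}=0$. The only remaining differential that involves $E^{2,1}$ takes values in $E_2^{4,0}=\Q$. It follows that
\[
b_3(M)\ge2b_2(X)-1.
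\]
The intersection form on $H^3(M)$ is skew and non-degenerate, so $b_3(M)$ is even. Hence $b_3(M)\ge2b_2(X)$.
\end{proof}

In higher dimensions we use the graph of the action and its two-dimensional faces, as in \cite{GW}. Its vertices are counted by Mulder's argument for $(0,2)$-graphs \cite{Mu}.

\begin{proof}[Proof of Theorem \ref{A}]
The total Betti number equals $\chi(M)$, and we use induction on $m$. The case $m=1$ is trivial, $m=2$ is Theorem \ref{four}, and $m=3$ is Theorem \ref{B}. Let $m\ge4$.

Suppose a circle has a fixed point component $F$ of codimension two. Then $F$ is orientable and non-negatively curved, its odd Betti numbers vanish, and the quotient torus of rank $m-2$ acts effectively on it. By Lemma \ref{doubling} and induction, $\chi(M)\le2\chi(F)\le2^m$.

Suppose there is no such circle. At a fixed point there are at most $m$ non-zero weights, and they span the dual of the Lie algebra, which has dimension $m-1$. Each weight lies in the span of the others, since otherwise the circle annihilated by the others would fix a submanifold of codimension two. So there are exactly $m$ weights, and any $m-1$ of them are independent. In particular, the fixed points are isolated and any three weights are independent.

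Each weight space is tangent to an invariant $2$-sphere joining two fixed points. These spheres are the edges of an $m$-regular graph, possibly with multiple edges, whose vertices are the $\chi(M)$ fixed points. Since the odd cohomology vanishes, the theorem of Goresky, Kottwitz and MacPherson \cite[Theorem 7.2]{GKM} identifies $H^0_{\T}(M)=\Q$ with the functions on the vertices that are constant along edges. So the graph is connected.

Two edges at a vertex lie in a four-dimensional fixed point component of the subtorus annihilated by their weights. This component contains exactly two edges at each of its vertices. By Theorem \ref{four} it has at most four vertices. Thus any two edges at a vertex determine a cycle of length at most four, which we call a \emph{face}. A face is determined by any two consecutive edges in it.

Fix a base vertex, and call the graph distance from it the \emph{height}. We claim that a vertex $y$ of height $i$ has at least $i$ edges descending to height $i-1$. This is clear for $i\le1$. For $i\ge2$, choose a descending edge $yz$. By induction $z$ has at least $i-1$ descending edges $zw$. For each of them, $y$ and $w$ are distinct and not adjacent. So the face through $yz$ and $zw$ is a quadrangle $yzwz'$, and $z'$ has height $i-1$. Different edges $zw$ give different faces through $yz$, and hence different edges $yz'$. Together with $yz$, these are $i$ descending edges at $y$.

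Let $n_i$ be the number of vertices of height $i$. Counting the edges between heights $i$ and $i+1$ gives
\[
(i+1)\,n_{i+1}\le(m-i)\,n_i.
\]
Thus $n_i\le\binom mi$, and $\chi(M)=\sum_in_i\le2^m$.
\end{proof}

\begin{rem}
Products of $2$-spheres show that Theorem \ref{A} is sharp for every $m$. The Bott conjecture predicts that the term $2b_3(M)$ can be dropped from Theorem \ref{B}. By \eqref{b2}, it would suffice to show that $b_2(X)=0$ whenever $X$ has a corner. We have not been able to prove this.
\end{rem}

\end{document}
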